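\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\Rea}{{\mathbb R}}
\newcommand{\Com}{{\mathbb C}}
\newcommand{\Int}{{\mathbb Z}}
\newcommand{\Rat}{{\mathbb Q}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\cs}{{\cal S}}
\newcommand{\supp}{{\rm supp}}
\newcommand{\ord}{{\rm ord}\,}
\newcommand{\enp}{\begin{flushright} $\Box$ \end{flushright}}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{claim}[theorem]{\bf Claim}
\newtheorem{proposition}[theorem]{\bf Proposition}

\title{Uncertainty and the Finiteness of SICs\\ in Prime Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Weyl--Heisenberg SIC is a set of $d^2$ equiangular lines in $\Com^d$ that is obtained from a single line by cyclic shifts and modulations. There is a continuum of them for $d=3$, and it is conjectured that there are only finitely many in every other dimension. The conjecture is proved here for all primes $d=p\geq 5$. In fact the complexified SIC equations have fewer than $16^{p-1}$ solutions, and all of these are algebraic.

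The main ingredient is an uncertainty principle for the ambiguity function on $\FF_p^2$, which is proved by passing to the modular group algebra of the cyclic group of order $p$.
\end{abstract}

\section{Introduction}
\label{intro}

Let $p$ be an odd prime, let $\omega=e^{2\pi i/p}$ and let $V=\FF_p^2$. The {\it ambiguity function} of a pair $x,y:\FF_p\rightarrow\Com$ is the function on $V$ given by
\begin{equation}
\label{amb}
A_{x,y}(a,b)=\sum_{c\in\FF_p}x(c+a)\,y(c-a)\,\omega^{bc}.
\end{equation}
A unit vector $x\in\Com^p$ is {\it fiducial} if $|A_{x,\overline{x}}(v)|^2=\frac{1}{p+1}$ for all $0\neq v\in V$. Equivalently, the vectors $c\mapsto\omega^{bc}x(c+a)$ span $p^2$ equiangular lines. Such a system of lines is called a {\it Weyl--Heisenberg SIC}. It is defined in the same way in any dimension $d$, with $\Int/d\Int$ in place of $\FF_p$.
\ \\ \\
{\bf Example:} For $p=3$ the vector $\frac{1}{\sqrt 2}(0,1,\zeta)$ is fiducial whenever $|\zeta|=1$.
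\\

SICs were introduced by Zauner \cite{Zauner} and by Renes, Blume-Kohout, Scott and Caves \cite{RBSC}. The computations of Scott and Grassl \cite{SG} indicate that the example is exceptional, and that for each $d\neq 3$ the number of Weyl--Heisenberg SICs is finite. This finiteness conjecture, and the algebraicity that follows from it, are part of the conjectural description of SICs by class fields of real quadratic fields, see \cite{AFMY,KL,AFK}. To our knowledge finiteness has been established only in a few small dimensions, by solving the equations.

In this paper we prove the conjecture in all prime dimensions $p\geq 5$. We replace $\overline{x}$ by an independent vector $y$, and consider the set $\cs_p$ of complex matrices $xy^T$ for which $A=A_{x,y}$ satisfies
\begin{equation}
\label{sic}
A(0)=1,\qquad A(v)A(-v)=\frac{1}{p+1}\quad{\rm for~all}~~0\neq v\in V.
\end{equation}
The map $xy^T\mapsto A_{x,y}$ is the restriction of a linear bijection between $p\times p$ matrices and functions on $V$. Hence $\cs_p$ is an affine variety. It contains the orthogonal projection on each fiducial vector.

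\begin{theorem}
\label{main}
For any prime $p\geq 5$ the set $\cs_p$ is finite, and
$$|\cs_p|\leq 4^{p-1}\binom{2p-2}{p-1}.$$
All matrices in $\cs_p$ have algebraic entries. In particular there are finitely many Weyl--Heisenberg SICs in $\Com^p$.
\end{theorem}
\noindent
{\bf Remarks:}
\\
1) Zhu \cite{Zhu} proved that for a prime $p\geq 5$, any $p^2$ equiangular lines in $\Com^p$ that form an orbit of a group of unitaries are unitarily equivalent to a Weyl--Heisenberg SIC. Hence there are only finitely many such systems up to unitary equivalence.
\\
2) The theorem does not assert that SICs exist, and our proof does not cover composite dimensions.
\\

The closest earlier result is Haagerup's theorem \cite{Haagerup} that there are finitely many cyclic $p$-roots. He observed that an infinite family would have a limit at infinity, and excluded such limits by the inequality
\begin{equation}
\label{tao}
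|\supp(g)|+|\supp(\widehat g)|\geq p+1\qquad{\rm for~all}~~0\neq g:\FF_p\rightarrow\Com,
\end{equation}
where $\widehat g(j)=\sum_c g(c)\omega^{-jc}$, see Tao \cite{Tao}. We also argue at infinity. However, the homogeneous system $A(v)A(-v)=0$ has many nonzero solutions, for example $x=\delta_0$, $y=\delta_1$. Support bounds for ambiguity functions, as in \cite{KPR}, do not describe these solutions, since $A$ may be supported on almost half of $V$. Our second result determines all of them.

\begin{theorem}
\label{null}
An ambiguity function $A$ satisfies $A(v)A(-v)=0$ for all $v\in V$ iff there is a linear form $\lambda:V\rightarrow\FF_p$ such that $\lambda(\supp(A))$ is disjoint from $-\lambda(\supp(A))$.
\end{theorem}

The method is taken from Meshulam's work on sum complexes \cite{Meshulam}. There the cycles of a complex are written as skew-symmetric elements of a group algebra, and are then studied in characteristic $p$. The algebra becomes local, and the relevant multipliers become units times explicit nilpotent elements. In one variable this expresses the rank of a convolution operator by an order of vanishing, and gives a modular form of (\ref{tao}). We apply the same idea to the symmetric element $x\otimes x$. Its symmetry gives convolution identities between the restrictions of $A$ to parallel lines, and in characteristic $p$ the two sides can be compared by their orders of vanishing. Reduction modulo a prime above $p$ also underlies the proofs of (\ref{tao}) in \cite{Tao,Frenkel}.

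The convolution identities are derived in Section \ref{s:ident}. In Section \ref{s:modu} we study them in residue characteristic $p$ and prove Theorem \ref{null}. Section \ref{s:semi} uses (\ref{tao}) to exclude the one kind of degeneration that the modular argument allows. This is where the assumption $p\geq 5$ is needed. Theorem \ref{main} is proved in Section \ref{s:finite}, and two open problems are given in Section \ref{s:remarks}.

\section{Identities for Ambiguity Functions}
\label{s:ident}

Let $K$ be a field containing $\Com$. For $x,y:\FF_p\rightarrow K$ define $A=A_{x,y}$ by (\ref{amb}). The {\it rows} of $A$ are the functions $A_a(b)=A(a,b)$. The first claim allows us to turn the lines of any direction in $V$ into rows.

\begin{claim}
\label{cov}
If $A$ is an ambiguity function and $\gamma\in SL_2(\FF_p)$, then $A\circ\gamma$ is an ambiguity function.
\end{claim}
\noindent
{\bf Proof:} Multiplying $x(c)$ by $\omega^{rc^2}$ and $y(c)$ by $\omega^{-rc^2}$ replaces $A(a,b)$ by $A(a,b+4ra)$. If $x'(c)=\frac1p\sum_i x(i)\omega^{ic}$ and $y'(c)=\sum_j y(j)\omega^{-jc}$, then
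$$A_{x',y'}(a,b)=\sum_{j-i=b}x(i)y(j)\omega^{(i+j)a}=A_{x,y}(-b/2,2a).$$
These substitutions generate $SL_2(\FF_p)$.
{\enp}

The next claim is a finite form of an identity from radar theory, cf.\ \cite{Sussman}.

\begin{claim}
\label{exch}
For any $a,b,r,s\in\FF_p$
\begin{equation}
\label{star}
\begin{split}
&\sum_{t\in\FF_p}A(a+s,b+t)\,A(a-s,b-t)\,\omega^{-2rt}\\
=&\sum_{t\in\FF_p}A(a+r,b+t)\,A(a-r,b-t)\,\omega^{-2st}.
\end{split}
\end{equation}
\end{claim}
\noindent
{\bf Proof:} Expand the two factors on the left by (\ref{amb}), with summation indices $c_1,c_2$. The sum over $t$ vanishes unless $c_1=c+r$ and $c_2=c-r$ for some $c$. The left hand side is therefore
\begin{equation}
\label{four}
p\sum_c x(c+a+r+s)\,x(c+a-r-s)\,y(c-a+r-s)\,y(c-a-r+s)\,\omega^{2bc},
\end{equation}
which is symmetric in $r$ and $s$.
{\enp}

Taking $a=b=0$ in (\ref{four}) and using Fourier inversion, we recover the known form \cite{ADF,Kh} of the SIC equations. Namely, (\ref{sic}) holds iff $\sum_c x(c)y(c)=1$ and
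\begin{equation}
\label{quartic}
\sum_{c\in\FF_p}x(c+a)\,y(c)\,x(c+b)\,y(c+a+b)=\frac{\delta_{a,0}+\delta_{b,0}}{p+1}
\qquad{\rm for~all}~~a,b\in\FF_p.
\end{equation}

\section{The Modular Case}
\label{s:modu}

In this section $\nu$ is a valuation on $K$, with values in an ordered abelian group, whose residue field $\FF$ is algebraically closed of characteristic $p$. Note that $\omega$ reduces to $1$ in $\FF$. Let $h=\frac{p-1}{2}$.

For a nonzero $K$-valued function $g$ on a finite set, let $\nu(g)$ be the least valuation of a value of $g$. Choose $\alpha\in K$ with $\nu(\alpha)=\nu(g)$ and let $\widetilde g$ be the reduction of $g/\alpha$. This is a nonzero $\FF$-valued function, defined up to a scalar. A function $\FF_p^n\rightarrow\FF$ is represented by a unique polynomial in which all exponents are at most $p-1$. Its {\it degree} is the total degree of this polynomial.

\subsection{Degrees of Rows}
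\label{ss:rows}

Identify $g:\FF_p\rightarrow\FF$ with the element $\sum_b g(b)z^b$ of the group algebra
$$\FF[z]/(z^p-1)=\FF[z]/(z-1)^p.$$
Multiplication in this algebra is the convolution $*$. The following facts are standard, compare \cite[Section 5]{Meshulam} and \cite[Section 2]{LSZ}.

\begin{claim}
\label{deg}
Let $g,g':\FF_p\rightarrow\FF$ be nonzero functions of degrees $d,d'$.
\\
(a) $g*g'\neq 0$ iff $d+d'\geq p-1$, and in that case $\deg(g*g')=d+d'-(p-1)$.
\\
(b) If $d+d'\leq p-1$ and the pointwise product $gg'$ is constant, then $d=d'=0$. In particular $gg'\neq 0$.
\end{claim}
\noindent
{\bf Proof:} Multiplication by $z-1$ is a difference operator. It annihilates constants and lowers every positive degree by exactly one. Hence $g$ has degree $d$ iff $g$ is a unit times $(z-1)^{p-1-d}$. This implies (a). In (b) the product of the two polynomials has degree $d+d'<p$ and is constant on $\FF_p$, so it is a constant polynomial.
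{\enp}

Let $A$ be an ambiguity function. If $A_a\neq 0$, write
$$\mu_a=\nu(A_a),\qquad d_a=\deg\widetilde{A_a}.$$
Here each row is normalized separately.

\begin{claim}
\label{heavy}
Suppose that $A_a,A_{a'}\neq 0$ and $d_a+d_{a'}\geq p-1$. If $e+e'=a+a'$ then $A_e,A_{e'}\neq 0$ and
$$\mu_e+\mu_{e'}\leq\mu_a+\mu_{a'}.$$
If equality holds then $d_e+d_{e'}=d_a+d_{a'}$.
\end{claim}
\noindent
{\bf Proof:} By (\ref{star}) there are $r,s\in\FF_p$ such that for all $b$
$$g(b):=\sum_t A_a(b+t)A_{a'}(b-t)\omega^{-2rt}=\sum_t A_e(b+t)A_{e'}(b-t)\omega^{-2st}.$$
After normalizing the two rows, the first sum reduces to $(\widetilde{A_a}*\widetilde{A_{a'}})(2b)$. By Claim \ref{deg}(a) we get $g\neq 0$, $\nu(g)=\mu_a+\mu_{a'}$ and $\deg\widetilde g=d_a+d_{a'}-(p-1)$. The second sum now shows that $A_e,A_{e'}\neq 0$ and $\nu(g)\geq\mu_e+\mu_{e'}$. In the case of equality $\widetilde g(b)$ is a nonzero multiple of $(\widetilde{A_e}*\widetilde{A_{e'}})(2b)$, and Claim \ref{deg}(a) applies again.
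{\enp}

\begin{proposition}
\label{flat}
Suppose that all rows of $A$ are nonzero and that $d_a+d_{-a}\geq p$ for all $a\in\FF_p$. Then $\mu_a$ does not depend on $a$. Consequently no row of $\widetilde A$ is zero.
\end{proposition}
\noindent
{\bf Proof:} Applying Claim \ref{heavy} to the pairs $(a,-a)$ and $(0,0)$, in both orders, gives
\begin{equation}
\label{odd}
\mu_a+\mu_{-a}=2\mu_0,\qquad d_a+d_{-a}=2d_0\qquad{\rm for~all}~~a.
\end{equation}
The $p$ numbers $d_a$ lie in $\{1,\ldots,p-1\}$, so $d_a=d_{a'}$ for some $a\neq a'$. Then
$$d_a+d_{-a'}=d_{-a}+d_{a'}=2d_0\geq p.$$
Let $s=a-a'$. By Claim \ref{heavy}, for any $e\in\FF_p$
$$\mu_{e+s}+\mu_{-e}\leq\mu_a+\mu_{-a'},\qquad \mu_{-e-s}+\mu_e\leq\mu_{-a}+\mu_{a'}.$$
Together with (\ref{odd}) these two inequalities imply that $\mu_{e+s}-\mu_e=\mu_a-\mu_{a'}$. Summing over $e$ shows that this difference is $0$. Since $s\neq 0$, all the $\mu_e$ are equal.
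{\enp}

\subsection{A Bilinear Condition on Polynomials}
\label{ss:poly}

The result of this subsection will be applied to the polynomial that represents $\widetilde A$.

\begin{proposition}
\label{poly}
Let $f\in\FF[a,b]$ be a polynomial of degree $D$, where $h<D\leq p-1$. Suppose that for each $u\in V$ the function $v\mapsto f(u+v)f(u-v)$ on $V$ has degree at most $p-1$. Then the leading form of $f$ is $\lambda^D$ for a linear form $\lambda$ over $\FF$. If $\kappa$ is any linear form independent of $\lambda$, then each monomial $\lambda^i\kappa^j$ of $f$ with $i+j>h$ satisfies $j<h$.
\end{proposition}

We first restate the assumption. Let $u=(a,b)$ and $v=(s,t)$, and expand
$$f(a+s,b+t)\,f(a-s,b-t)=\sum_{i,j}H_{ij}(a,b)\,s^it^j.$$
All terms satisfy $i+j\leq 2p-2$. A monomial $s^it^j$ with an exponent at least $p$ therefore defines a function on $V$ of degree at most $p-1$. It follows that $H_{ij}$ vanishes on $V$ whenever $i,j\leq p-1$ and $i+j\geq p$. For these indices $\deg H_{ij}\leq 2D-p<p$, so $H_{ij}$ is the zero polynomial.

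Thus every homogeneous component in $v$ of degree at least $p$ belongs to the ideal $(s^p,t^p)$. This ideal is invariant under $GL_2(\FF)$. In particular
\begin{equation}
\label{hir}
H_{2,p-1}=0\quad\mbox{in every system of linear coordinates on }\FF^2.
\end{equation}

\begin{claim}
\label{weight}
Let $a,b$ be linear coordinates on $\FF^2$ in which $b^D$ occurs in $f$ and $ab^{D-1}$ does not. If $a^jb^i$ occurs in $f$ and $i\geq p-1-D$, then $i+2j\leq D$.
\end{claim}
\noindent
{\bf Proof:} Write $[t^n]$ for the coefficient of $t^n$. Let $0\leq i,j\leq p-1$ and $n=i+j-(p-1)$. Then in $\FF[b]$
\begin{equation}
\label{coef}
[t^{p-1}]\,\frac{(b+t)^i}{i!}\,\frac{(b-t)^j}{j!}=
\left\{
\begin{array}{cl}
-(2b)^n/n! & n\geq 0\\
0 & n<0.
\end{array}
\right.
\end{equation}
Indeed, $\binom{m}{p-1}=0$ in $\FF$ for $p\leq m\leq 2p-2$, so the coefficient is unchanged by the substitution $t\mapsto t+b$. For $n\geq 0$ it is thus equal to $(-1)^j(2b)^n/(n!\,j!\,(p-1-j)!)$, and $j!\,(p-1-j)!=(-1)^{j+1}$ by Wilson's theorem.

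Now let
$$f=\sum_{n=0}^D f_n(a)\,\frac{b^{D-n}}{(D-n)!},\qquad \Phi(a,z)=\sum_{n=0}^D f_n(a)z^n.$$
Here $\deg f_n\leq n$, the polynomials $f_0,f_1$ are constants, and $f_0\neq 0$. Let $N=2D-(p-1)$, so that $2\leq N\leq D$. By (\ref{coef})
\begin{equation*}
\begin{split}
&[t^{p-1}]\,f(a+s,b+t)f(a-s,b-t)\\
&\qquad=-\sum_{n=0}^N\frac{(2b)^{N-n}}{(N-n)!}\,[z^n]\,\Phi(a+s,z)\Phi(a-s,z).
\end{split}
\end{equation*}
The coefficient of $s^2$ in $\Phi(a+s,z)\Phi(a-s,z)$ is $\Phi\Phi''-(\Phi')^2$, where primes denote derivatives in $a$. Hence (\ref{hir}) implies that
$$(\Phi'/\Phi)'\equiv 0\pmod{z^{N+1}}$$
in $\FF[a][[z]]$. Write $\Phi'/\Phi=\sum_n g_n(a)z^n$. Then $g_0=g_1=0$ and $\deg g_n\leq n-1$. For $n\leq N$ we have $g_n'=0$ and $\deg g_n<p$, so $g_n$ is constant. The recursion
$$f_n'=\sum_{r=2}^n g_rf_{n-r}$$
and the bound $\deg f_n<p$ now give, by induction, $\deg f_n\leq n/2$ for all $n\leq N$. This is the assertion of the claim with $i=D-n$.
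{\enp}

\noindent
{\bf Proof of Proposition \ref{poly}:} Let $F$ be the leading form of $f$ and let $w\in\FF^2$ satisfy $F(w)\neq 0$. Choose coordinates in which $w=(0,1)$. Replacing $b$ by a suitable $b+\tau a$, we may assume that $ab^{D-1}$ does not occur in $F$. Since $D-2\geq p-1-D$, Claim \ref{weight} shows that $a^2b^{D-2}$ does not occur either. Hence the Hessian $F_{aa}F_{bb}-F_{ab}^2$ vanishes at $w$. This property does not depend on the coordinates, so the Hessian is identically zero.

Suppose that $F$ has a linear factor of multiplicity $r$ with $0<r<D$. In suitable coordinates $F\equiv a^rb^{D-r}\pmod{a^{r+1}}$. The coefficient of $a^{2r-2}b^{2D-2r-2}$ in the Hessian is then $-r(D-r)(D-1)\neq 0$, a contradiction. Therefore $F=\lambda^D$.

For any $\theta\in\FF$ the coordinates $a=\kappa-\theta\lambda$, $b=\lambda$ satisfy the assumption of Claim \ref{weight}. Let $F_e$ be a nonzero homogeneous component of $f$ of degree $e>h$, and let $\lambda^i\kappa^j$ be its monomial with the largest $j$. Suppose for contradiction that $j\geq h$. Let $r=p-1-D$, so that $r<e$, and consider two cases.
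\ \\ \\
(i) $i\geq r$. Claim \ref{weight} with $\theta=0$ gives $i+2j\leq D$. But $i+2j=e+j\geq p>D$.
\ \\ \\
(ii) $i<r$. Substitute $\kappa=a+\theta b$ and $\lambda=b$ in $F_e$. The coefficient of $a^{e-r}b^r$ is a polynomial in $\theta$, in which $\theta^{r-i}$ appears with a nonzero multiple of $\binom{j}{r-i}$. Since $0<r-i\leq j<p$, this polynomial is nonzero. Choosing $\theta$ at which it does not vanish, we obtain $r+2(e-r)\leq D$ from Claim \ref{weight}. This means that $e\leq h$, a contradiction.
{\enp}

\subsection{Vanishing on a Line}
\label{ss:line}

\begin{proposition}
\label{line}
Let $A\neq 0$ be an ambiguity function such that $\widetilde A(v)\widetilde A(-v)=0$ for all $v\in V$. Then $\widetilde A$ vanishes on some line through the origin of $V$.
\end{proposition}

Call a function $g:V\rightarrow\FF$ {\it balanced} if its sums over any two parallel lines are equal. We need the following familiar fact.

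\begin{claim}
\label{bal}
A balanced function has degree at most $p-1$.
\end{claim}
\noindent
{\bf Proof:} Let $0\leq n\leq p-2$. Since $\sum_{t\in\FF_p}t^n=0$, we have $\sum_v g(v)\lambda(v)^n=0$ for each nonzero linear form $\lambda$ over $\FF_p$. The powers $\lambda^n$ span the forms of degree $n$. Hence $\sum_{a,b}g(a,b)a^ib^j=0$ whenever $i+j\leq p-2$. On the other hand, if $a^rb^s$ is a monomial of $g$ of maximal degree, then its coefficient is $\sum_{a,b}g(a,b)a^{p-1-r}b^{p-1-s}$. Therefore $r+s\leq p-1$.
{\enp}

\noindent
{\bf Proof of Proposition \ref{line}:} Let $f$ be the polynomial that represents $\widetilde A$. Reducing (\ref{star}), we find that
\begin{equation}
\label{redstar}
\sum_{t\in\FF_p}f(a+s,b+t)f(a-s,b-t)\quad\mbox{does not depend on }s\in\FF_p.
\end{equation}
Let $\sigma_a=\sum_b f(a,b)$. Summing (\ref{redstar}) over $b$ shows that $\sigma_a\sigma_{a'}$ depends only on $a+a'$. If $\sigma_e=0$ for some $e$, then $\sigma_a^2=\sigma_e\sigma_{2a-e}=0$ for all $a$. Otherwise $a\mapsto\sigma_a/\sigma_0$ is a homomorphism from $\FF_p$ to $\FF^*$, and is therefore trivial. In both cases $\sigma_a$ is constant.

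By Claim \ref{cov} the same conclusions hold in all directions. Thus $f$, and each of the functions $v\mapsto f(u+v)f(u-v)$, is balanced. By Claim \ref{bal} they all have degree at most $p-1$. It follows that there is a nonzero linear form $\lambda$ over $\FF$ such that, for any $\kappa$ independent of $\lambda$,
\begin{equation}
\label{mono}
\mbox{each monomial $\lambda^i\kappa^j$ of $f$ has $j<h$ or $(i,j)=(0,h)$.}
\end{equation}
For $\deg f>h$ this is Proposition \ref{poly}, and for $\deg f\leq h$ any $\lambda$ will do.

Suppose that $\lambda$ is not proportional to a form over $\FF_p$. We may then assume that $\lambda=b+\tau a$ with $\tau\notin\FF_p$, and take $\kappa=a$. The form $\lambda$ is injective on $V$, and on $V$ we have
$$a=\frac{\lambda^p-\lambda}{\tau^p-\tau}.$$
By (\ref{mono}), $f$ agrees on $V$ with a nonzero polynomial in the single variable $\lambda$ of degree at most $ph$. Hence $f$ has at most $ph<p^2/2$ zeros in $V$. This contradicts $f(v)f(-v)=0$.

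We may therefore take both $\lambda$ and $\kappa$ over $\FF_p$. By (\ref{mono}) the restriction of $f$ to the line $\lambda=0$ of $V$ has degree at most $h$. It has at least $h+1$ zeros because $f(v)f(-v)=0$. So it vanishes identically.
{\enp}

\noindent
{\bf Proof of Theorem \ref{null}:} The condition is clearly sufficient. For the other direction assume that $A\neq 0$, and let $\nu$ be an extension of the $p$-adic valuation of $\Rat$ to $K=\Com$. By Proposition \ref{line} and Claim \ref{cov} we may assume that $\widetilde A$ vanishes on the row $a=0$.

Whenever $A_a$ and $A_{-a}$ are both nonzero, Claim \ref{deg}(b) gives $d_a+d_{-a}\geq p$. If this happens for one $a$, then by Claim \ref{heavy} all rows are nonzero, and so it happens for all $a$. This contradicts Proposition \ref{flat}. Hence for each $a$ one of $A_a,A_{-a}$ is zero, and we can take $\lambda(a,b)=a$.
{\enp}

\section{The Semisimple Case}
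\label{s:semi}

Let $K=\Com((T))$ be the field of formal Laurent series, and let ${\rm ord}$ denote the order in $T$, with $\ord 0=\infty$. The residue field is now $\Com$. In this section we prove

\begin{proposition}
\label{rows}
Let $p\geq 5$ and let $x,y:\FF_p\rightarrow K$ be such that $A=A_{x,y}$ satisfies (\ref{sic}). If $\ord A(a,b)$ depends only on $a$, then $\ord A(v)=0$ for all $v\in V$.
\end{proposition}

Let $\xi_c=\ord x(c)$ and $\eta_c=\ord y(c)$, and define
$$m(a)=\min_{c\in\FF_p}\,(\xi_{c+a}+\eta_c).$$
The Fourier transform is an invertible matrix over $\Com$, so it preserves the least order of the entries of a vector. Hence $\ord A(a,b)=m(2a)$, and (\ref{sic}) implies that $m(a)$ is finite and
\begin{equation}
\label{modd}
m(-a)=-m(a)\qquad{\rm for~all}~~a\in\FF_p.
\end{equation}
We have to show that $m=0$.

\begin{claim}
\label{level}
For $a\neq 0$ the function $\eta$ is constant on $\{c:\xi_{c+a}+\eta_c=m(a)\}$.
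\end{claim}
\noindent
{\bf Proof:} Let $\phi(c)$ be the coefficient of $T^{m(a)}$ in $x(c+a)y(c)$, and let $\psi(c)$ be the coefficient of $T^{-m(a)}$ in $x(c)y(c+a)$. The set in the claim is $\supp(\phi)$. By (\ref{modd}) the constant term of (\ref{quartic}) is
\begin{equation}
\label{lead}
\sum_c\phi(c)\psi(c+b)=\frac{\delta_{b,0}}{p+1}.
\end{equation}
Suppose that $\phi(c)\psi(c+b)\neq 0$. Then
$$(\xi_{c+b}+\eta_c)+(\xi_{c+a}+\eta_{c+a+b})=0.$$
The two brackets are at least $m(b)$ and $m(-b)$ respectively, so $\xi_{c+b}+\eta_c=m(b)$. Let $z$ be a variable. Multiplying (\ref{lead}) by $z^{m(b)}\omega^{jb}$ and summing over $b$, we obtain for each $j\in\FF_p$
$$\Big(\sum_{c\in\supp(\phi)}\phi(c)\,z^{\eta_c}\,\omega^{-jc}\Big)\Big(\sum_{c\in\supp(\psi)}\psi(c)\,z^{\xi_c}\,\omega^{jc}\Big)=\frac{1}{p+1}.$$
The first factor is thus a unit of $\Com[z,z^{-1}]$, that is, a monomial. It is equal to $\sum_r\widehat{\phi_r}(j)z^r$, where $\phi_r$ agrees with $\phi$ on $\{c:\eta_c=r\}$ and vanishes elsewhere. So the $\widehat{\phi_r}$ have pairwise disjoint supports, as do the $\phi_r$. If two of the $\phi_r$ were nonzero, then adding the inequalities (\ref{tao}) for them would give $2p\geq 2p+2$.
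{\enp}

\noindent
{\bf Proof of Proposition \ref{rows}:} Since $m(0)=0$, each $x(c)y(c)$ has nonnegative order. Let $P_c$ be its constant term and let
$$I=\{c:P_c\neq 0\}=\{c:\xi_c+\eta_c=0\}.$$
The case $b=0$ of (\ref{quartic}) gives
\begin{equation}
\label{auto}
\sum_c P_cP_{c+a}=\frac{1+\delta_{a,0}}{p+1}.
\end{equation}
In particular $I-I=\FF_p$. As $p\geq 5$, it follows that $|I|\geq 3$.

For $i,j\in I$ the numbers $\xi_i+\eta_j\geq m(i-j)$ and $\xi_j+\eta_i\geq m(j-i)$ add up to zero. Hence by (\ref{modd})
\begin{equation}
\label{diff}
m(i-j)=\xi_i+\eta_j=\xi_i-\xi_j.
\end{equation}
Partition $I$ into {\it levels} according to the value of $\xi$. Suppose for contradiction that $m\neq 0$. By (\ref{diff}) there are at least two levels.

Let $i-j=i'-j'\neq 0$, where $i,j,i',j'\in I$. Claim \ref{level} and (\ref{diff}) imply that
\begin{equation}
\label{same}
\xi_i=\xi_{i'}\quad{\rm and}\quad\xi_j=\xi_{j'}.
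\end{equation}
If in addition $i\neq i'$, then (\ref{same}) applied to $i-i'=j-j'$ gives $\xi_i=\xi_j$. So when $i$ and $j$ lie in different levels, $i-j$ has a unique representation as a difference of elements of $I$. By (\ref{auto})
\begin{equation}
\label{cross}
P_iP_j=\frac{1}{p+1}\qquad\mbox{whenever $i,j$ lie in different levels.}
\end{equation}
It follows that $P$ is constant on each level.

We next show that $P$ is real. If some level contains two elements $i\neq j$, then by (\ref{same}) all representations of $i-j$ lie in this level. Thus (\ref{auto}) gives $nP_i^2=\frac{1}{p+1}$ for a positive integer $n$. Otherwise there are three levels, and (\ref{cross}) gives $P_i^2=\frac{1}{p+1}$. In both cases $P$ is real on one level, and hence by (\ref{cross}) on all of them.

Finally choose $i,j$ in different levels. Since $|I|\geq 3$,
$$\frac{2}{p+1}=\sum_{c\in I}P_c^2>P_i^2+P_j^2\geq 2P_iP_j=\frac{2}{p+1},$$
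a contradiction.
{\enp}

\section{Finiteness of SICs}
\label{s:finite}

{\bf Proof of Theorem \ref{main}:} Suppose that $\cs_p$ is infinite. Then it contains an irreducible affine curve. The values $A(v)$ are coordinates on the space of matrices, so one of them is nonconstant on this curve, and has a pole at a point of its smooth projective model. Expanding in a local parameter $T$ at that point, we obtain a matrix of rank one over $K=\Com((T))$. Write it as $xy^T$. Then $A=A_{x,y}$ satisfies (\ref{sic}) and
\begin{equation}
\label{pole}
\min_{v\in V}\ord A(v)<0.
\end{equation}

Extend the $p$-adic valuation of $\Rat$ to a valuation $\nu_p:\Com^*\rightarrow\Rea$. Define a valuation on $K$, with values in the lexicographically ordered group $\Int\times\Rea$, by
$$\nu(\alpha_nT^n+\alpha_{n+1}T^{n+1}+\cdots)=(n,\nu_p(\alpha_n))\qquad(\alpha_n\neq 0).$$
Its residue field is that of $\nu_p$, so the results of Section \ref{s:modu} apply. Since $\nu(p+1)=0$, it follows from (\ref{sic}) that
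\begin{equation}
\label{nuodd}
\nu(A(v))+\nu(A(-v))=0\qquad{\rm for~all}~~v\in V.
\end{equation}
By (\ref{pole}) we have $\nu(A)<0$, and therefore $\widetilde A(v)\widetilde A(-v)=0$ for all $v$. The conditions (\ref{sic}) and (\ref{pole}) are invariant under $SL_2(\FF_p)$. By Proposition \ref{line} and Claim \ref{cov} we may thus assume that $\widetilde A$ vanishes on the row $a=0$.

All rows of $A$ are nonzero, and $\mu_a+\mu_{-a}\leq 0$ by (\ref{nuodd}). Each product $A(v)A(-v)$ reduces to $1$ in $\FF$. Hence for each $a$ the function
$$b\mapsto\widetilde{A_a}(b)\,\widetilde{A_{-a}}(-b)$$
is constant, and it is nonzero iff $\mu_a+\mu_{-a}=0$. By Claim \ref{deg}(b) every $a\in\FF_p$ is of one of the following two types:
\ \\ \\
(i) $d_a+d_{-a}\geq p$.
\\
(ii) $d_a=d_{-a}=0$ and $\mu_a+\mu_{-a}=0$.
\ \\ \\
As $\widetilde A$ has a zero row, Proposition \ref{flat} shows that some $e$ is of type (ii). If some $a$ were of type (i), then Claim \ref{heavy} would give
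$$0=\mu_e+\mu_{-e}\leq\mu_a+\mu_{-a}\leq 0.$$
The equality case of that claim would imply $d_a+d_{-a}=d_e+d_{-e}=0$, which is impossible.

Thus $d_a=0$ for all $a$, that is, each $\widetilde{A_a}$ is a nonzero constant. So $\nu(A(a,b))$ does not depend on $b$, and neither does its first coordinate $\ord A(a,b)$. Proposition \ref{rows} now contradicts (\ref{pole}). Hence $\cs_p$ is finite.

The matrices in $\cs_p$ have trace $1$, so they define distinct points of the Segre variety of rank one matrices. This variety has dimension $2p-2$ and degree $\binom{2p-2}{p-1}$. Let $Z$ be its intersection with the quadrics $(p+1)A(v)A(-v)=A(0)^2$ for $v\neq 0$. Then $\cs_p$ is the open subset $A(0)\neq 0$ of $Z$, and being finite it consists of isolated points of $Z$. These points remain isolated when the quadrics are replaced by $2p-2$ generic linear combinations of them. By the B\'ezout inequality (see \cite[Section 12.3]{Fulton}), the number of isolated points of an intersection of projective varieties is at most the product of their degrees. Therefore $|\cs_p|\leq 2^{2p-2}\binom{2p-2}{p-1}$.

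Finally, by (\ref{quartic}) the set $\cs_p$ is defined by polynomials in the matrix entries with rational coefficients. It is thus a finite set that is invariant under all automorphisms of $\Com$, and so its matrices have algebraic entries.
{\enp}

\section{Concluding Remarks}
\label{s:remarks}

Two problems are left open by Theorem \ref{main}.
\begin{itemize}
\item
The finiteness conjecture remains open in composite dimensions. Prime powers $d=p^e$ are a natural next case, since the modular group algebra is still a truncated polynomial ring and Claim \ref{deg}(a) has an analogue. However, both Claim \ref{deg}(b) and (\ref{tao}) fail there. A proof would have to treat degenerations along the non-cyclic subgroups of order $d$ in $(\Int/d\Int)^2$.

\item
The bound on $|\cs_p|$ is exponential, and is probably far from the truth. The conjectures of Kopp and Lagarias \cite{KL} count the equivalence classes of Weyl--Heisenberg SICs by class numbers of real quadratic orders, and they predict polynomial growth. It would be interesting to prove a subexponential bound, for instance by using that (\ref{sic}) consists of about $p^2/2$ equations on a variety of dimension $2p-2$.
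\end{itemize}

\end{document}
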